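\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\subjclass[2020]{Primary 46L05, 22D25; Secondary 46L35, 20E22, 20F65}
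\keywords{Reduced group $C^*$-algebras, pure, nowhere scattered, unique trace, perforation, wreath products}

\begin{document}
\title[Nowhere scatteredness vs. pureness]{Reduced group $C^*$-algebras; nowhere scatteredness vs. pureness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C^*$-algebra is \emph{nowhere scattered} if none of its ideal-quotients is an algebra of compact operators. Every pure $C^*$-algebra has this property. Thiel asked whether the reduced $C^*$-algebra of a non-amenable group is always pure. Bell's counterexamples have an infinite abelian normal subgroup, and their algebras are not nowhere scattered. We show that pureness can fail when both features are excluded: there is a countable group with trivial amenable radical whose reduced $C^*$-algebra is nowhere scattered but not pure. We also show that every countable group has an extension with amenable kernel whose reduced $C^*$-algebra has a smallest non-zero ideal, and this ideal is not pure. In particular, there is a non-amenable group whose reduced $C^*$-algebra has exactly one non-trivial ideal and is not pure.
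\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable discrete group and $C^*_r(\Gamma)$ its reduced $C^*$-algebra. A $C^*$-algebra is called \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible \cite{Winter,APTV}. It is called \emph{nowhere scattered} if it has no ideals $J\subsetneq I$ such that $I/J$ is elementary, that is, isomorphic to the compact operators on a Hilbert space \cite{TV}. Pure algebras are nowhere scattered. If $\Gamma$ is amenable, then $C^*_r(\Gamma)$ has a character, and so it has neither property.

Many non-amenable groups are now known to have a pure reduced algebra, largely thanks to Robert's notion of selflessness \cite{Robert}. Among them are the non-abelian free groups \cite{AGKP}, the acylindrically hyperbolic groups without non-trivial finite normal subgroups \cite{Ozawa}, and the non-trivial linear groups with trivial amenable radical \cite{Vig}. See \cite{FKOP} for non-simple examples. Thiel \cite{Thiel} asked whether $C^*_r(\Gamma)$ is pure for every non-amenable $\Gamma$. Bell \cite{Bell} showed that it is not, by finding an elementary ideal-quotient in $C^*_r((\Z/2\Z)\wr F_2)$. He then asked for a characterization of the groups with a pure reduced algebra \cite[Question~1]{Bell}.

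Bell's ideal-quotient comes from an orbit in the dual of an abelian normal subgroup. Once this obstruction is set aside, what remains of Thiel's question can be put as follows.

\begin{question}\label{q:main}
Suppose that $C^*_r(\Gamma)$ is nowhere scattered. Must it be pure? Is this true at least when the amenable radical of $\Gamma$ is trivial?
\end{question}

By \cite{BKKO}, the amenable radical is trivial exactly when $C^*_r(\Gamma)$ has a unique tracial state. Question~\ref{q:main} is a non-simple counterpart of the problem of whether every simple reduced group algebra is selfless \cite[Problem~XCI]{STW}. We answer both of its parts in the negative. The failure is already visible on projections.

\begin{definition}
For projections $p,q$ in matrix algebras over a $C^*$-algebra $A$, write $p\precsim q$ if $p$ is Murray--von Neumann equivalent to a subprojection of $q$. Call $(p,q)$ a \emph{perforated pair} over $A$ if
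\[
p^{\oplus 6}\precsim q^{\oplus 5}\qquad\text{and}\qquad p\not\precsim q .
\]
\end{definition}

An algebra with a perforated pair is not pure. Here is the main result.

\begin{theorem}\label{thm:main}
There is a countable group $\Gamma$ with the following properties.
\begin{itemize}
\item The amenable radical of $\Gamma$ is trivial, so $C^*_r(\Gamma)$ has a unique tracial state.
\item $C^*_r(\Gamma)$ is nowhere scattered.
\item There is a perforated pair over $C^*_r(\Gamma)$. In particular, $C^*_r(\Gamma)$ is not pure.
\end{itemize}
\end{theorem}

If an amenable radical is allowed, the perforation can be placed in a simple ideal, and the rest of the algebra can be prescribed.

\begin{theorem}\label{thm:ideal}
For every countable group $\Lambda$ there is a semidirect product $\Gamma=R\rtimes\Lambda$, with $R$ countable and amenable, such that the ideal $I=\ker\bigl(C^*_r(\Gamma)\to C^*_r(\Lambda)\bigr)$ has the following properties.
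\begin{itemize}
\item Every non-zero ideal of $C^*_r(\Gamma)$ contains $I$. In particular, $I$ is simple.
\item There is a perforated pair over $C^*_r(\Gamma)$ with entries in $I$.
\end{itemize}
Thus for $\Lambda=F_2$ the group $\Gamma$ is non-amenable, and $C^*_r(\Gamma)$ is nowhere scattered, has exactly one non-trivial ideal, and is not pure.
\end{theorem}

\begin{remark}
None of our groups is $C^*$-simple, and we do not settle Problem~XCI itself; see \cite{Bell2} for its status. Nor can the two theorems be merged. A non-simple reduced group algebra with a unique trace never has a smallest non-zero ideal (Proposition~\ref{prop:chain}).
\end{remark}

The difficulty in Theorem~\ref{thm:main} is that its requirements pull in opposite directions. We detect perforation by Chern classes, and this needs representations in which $p$ and $q$ have finite rank. Nowhere scatteredness forbids such representations. We therefore build $\Gamma$ as an increasing union. At each stage $p$ and $q$ still have finite rank in suitable representations, while one more element of the group ring is prevented from ever being close to a rank one projection. This step creates an amenable normal subgroup, whose elements are expelled from the radical at later stages.

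\subsubsection*{Relation to other papers}
The closest earlier result is Bell's theorem quoted above, and the representations with finite rank elements in Section~\ref{sec:ideal} are of the kind underlying his example. The use of Chern classes, with many coordinate projections and comparatively few point evaluations, is due to Villadsen \cite{Vil}. Giol and Kerr \cite{GK} adapted it to minimal dynamical systems. Groups with a simple augmentation ideal go back, in the algebraic setting, to \cite{BHPS}. Our way of removing the radical is a variant of Le Boudec's groups of tree automorphisms \cite{LB}; see also \cite{IO}. The state extension arguments in Lemma~\ref{lem:faithful} and Proposition~\ref{prop:chain} are modelled on those of \cite{KK,BKKO,Haagerup}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Theorem~\ref{thm:ideal} is proved in Section~\ref{sec:ideal}. Its case $\Lambda=\{1\}$ supplies the lamp group used afterwards. Section~\ref{sec:compact} restricts the compact operators in representations of wreath products. Section~\ref{sec:admissible} contains the two enlargement steps and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:chain} explains why two different groups are needed.

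\section{Preliminaries}\label{sec:prelim}

\subsection{Tempered representations}
Representations of groups are unitary, and ideals are closed and two-sided. We regard a group $\Gamma$ as a subset of $C^*_r(\Gamma)$ and write $\tau$ for the canonical trace, which is faithful. A representation is \emph{tempered} if it extends to $C^*_r(\Gamma)$. Restrictions of tempered representations to subgroups are tempered, and so are representations induced from amenable subgroups. A non-amenable group has no one-dimensional tempered representation.

For a subgroup $N<\Gamma$ there is a conditional expectation $\E_N:C^*_r(\Gamma)\to C^*_r(N)$ which vanishes on $\Gamma\setminus N$. If $N$ is amenable we write $C^*(N)=C^*_r(N)$, and denote the kernel of the trivial representation by $I(N)$. A general reference is \cite{BO}.

We use two facts about separable $C^*$-algebras.
\begin{enumerate}[(F1)]
\item\label{F:glimm} A simple non-elementary one has uncountably many inequivalent irreducible representations \cite{Glimm}.
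\item\label{F:prim} If $A_1$ and $A_2$ are nuclear, every primitive ideal of $A_1\otimes A_2$ is of the form $\ker(\sigma\otimes\rho)$ with $\sigma$ and $\rho$ irreducible. This ideal depends only on $\ker\sigma$ and $\ker\rho$ \cite{Bla}.
\end{enumerate}

\subsection{Perforation and elementary ideal-quotients}\label{subsec:pair}
Almost unperforation of the Cuntz semigroup means that $(n+1)x\le ny$ implies $x\le y$. On projections, Cuntz comparison is the relation $\precsim$. Hence a perforated pair rules out pureness. If $A$ is the closure of an increasing union of $C^*$-subalgebras $A_k$ containing the entries of $p$ and $q$, then $p\precsim q$ over $A$ if and only if $p\precsim q$ over some $A_k$.

If $I/J$ is an elementary ideal-quotient of $A$, its irreducible representation extends to $A$. So $A$ is nowhere scattered as soon as none of its representations has a rank one projection in its image.

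The following notation is fixed throughout. Let
\[
B=\Z^6\times\langle z\rangle,\qquad z^2=1,\qquad u=\tfrac12(1-z)\in C^*(B).
\]
Then $uC^*(B)\cong C(\T^6)$ is contained in $I(B)$. Let $L_1,L_2,L_3$ be the pullbacks of a degree one line bundle on $\T^2$ under the three projections $\T^6=(\T^2)^3\to\T^2$. Let $q$ be a projection over $uC^*(B)$ representing $L_1\oplus L_2\oplus L_3$, and let $p=u\oplus u$. A complex vector bundle of rank $15$ over a six-dimensional complex has a trivial subbundle of rank $12$ \cite[Chapter~9]{Hus}. Therefore
\begin{equation}\label{eq:65}
p^{\oplus6}\precsim q^{\oplus5}\qquad\text{over } uC^*(B).
\end{equation}

\subsection{Median graphs and multipliers}
A \emph{median graph} is the $1$-skeleton of a CAT(0) cube complex. We identify a graph with its vertex set. Trees are median, and so is the product of two median graphs. If a family of median graphs is joined by single edges in the pattern of a tree, the result is median. In particular, leaves may be attached to a median graph.

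\begin{lem}\label{lem:mult}
Let a countable group $W$ act on a median graph $Y$ of bounded degree, and let $N$ be the stabilizer of a vertex $y$. Let $\pi$ be a tempered representation of $W$ and let $x\in C^*_r(W)$. If $\pi(\E_N(x^*x))=0$, then $\pi(x)=0$.
\end{lem}

\begin{proof}
The cube complex of $Y$ is finite dimensional. Let $d$ be the graph metric. The kernel $r^{d}$ is positive definite for $0<r<1$, and the Schur multiplier norm of the indicator of $\{d=n\}$ grows at most polynomially in $n$ (Mizuta \cite{Miz}; see also \cite{GH}). By truncating $r^d$ we obtain finitely supported functions $\varphi_n:\Z_{\ge0}\to\C$, tending to $1$ pointwise, such that $\varphi_n\circ d$ has Schur multiplier norm at most $2$. The maps $T_n(w)=\varphi_n(d(wy,y))\,w$ then extend to $C^*_r(W)$ with norm at most $2$, and so $T_n(x)\to x$ in norm.

Since balls in $Y$ are finite,
\[
T_n(x)=\sum_{wN\in W/N}\varphi_n(d(wy,y))\,w\,\E_N(w^{-1}x)
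\]
is a finite sum. By the Schwarz inequality, $\E_N(w^{-1}x)^*\E_N(w^{-1}x)\le\E_N(x^*x)$. Hence $\pi$ annihilates every term.
\end{proof}

\section{Extensions with a smallest ideal}\label{sec:ideal}

In this section we prove Theorem~\ref{thm:ideal}. Fix a countable group $\Lambda$.

\subsection{The groups}
For a finitely generated abelian group $A$ and $n\ge5$, put
\[
H(A,n)=\Bigl\{a\in A^n\ \Big|\ \sum_i a_i=0\Bigr\}\rtimes\Alt(n).
\]
This group is finitely generated and virtually abelian, hence residually finite. It is normally generated by $\Alt(n)$. Indeed, let $i,j,l$ be distinct and let $v$ have entries $a$ at $i$, $-a$ at $l$, and $0$ elsewhere. The commutator of $v$ with an even permutation that fixes $l$ and sends $i$ to $j$ has, up to sign, entries $a$ at $i$ and $-a$ at $j$. Such vectors generate the abelian factor.

We shall define groups
\[
H_k=H(A_k,n_k),\qquad R_k=\bigoplus_\Lambda H_k,\qquad \Gamma_k=R_k\rtimes\Lambda,
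\]
where $(s\cdot f)(t)=f(s^{-1}t)$, together with $\Lambda$-equivariant embeddings $\theta_k:R_k\to R_{k+1}$. We identify $H_k$ with the summand of $R_k$ at $1\in\Lambda$, and $R_k$ with its image in $R_{k+1}$. Start with $A_1=B$ and $n_1=5$, and embed $B$ in $H_1$ by
\begin{equation}\label{eq:B}
a\mapsto(a,-a,0,0,0)\quad(a\in\Z^6),\qquad z\mapsto(z,0,z,0,0).
\end{equation}

Suppose that $R_k$ has been defined, and fix an enumeration of it. Let $D_k\subset R_k$ consist of the first $k$ non-trivial elements of each of $R_1,\dots,R_k$. Choose a homomorphism $\psi_k:R_k\to G_k$ to a finite group which depends on finitely many coordinates and is non-trivial on every element of $D_k$.

Let $E_k$ be the finite Heisenberg group generated by involutions $\zeta$ and $x_g,y_g$ $(g\in G_k)$, in which $[x_g,y_g]=\zeta$ and all other pairs of generators commute. The group $G_k$ acts on $E_k$ by left translation of the indices. Embed $E_k\rtimes G_k$ in an alternating group $\Alt(r_k)$.

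Now $\Gamma_k$ acts on $\Lambda\times\{1,\dots,r_k\}$. The group $\Lambda$ translates the first coordinate, and $f\in R_k$ acts on the fibre over $t$ by $\psi_k(t^{-1}\cdot f)$. Let $\kappa_k$ be the corresponding permutation representation. Each element of $R_k$ moves only finitely many points, so $b_k=\rank\kappa_k(u)$ is finite. Choose an integer
\begin{equation}\label{eq:m}
m_k>2^kb_k,
\end{equation}
and set $A_{k+1}=A_k^{m_k}$ and $n_{k+1}=m_kn_k+r_k$.

Split $\{1,\dots,n_{k+1}\}$ into $m_k$ blocks of size $n_k$ and a last block of size $r_k$. Define an embedding $\Delta_k:H_k\to H_{k+1}$ as follows. On the $j$-th block, $\Delta_k(a,\sigma)$ is the permutation $\sigma$ together with the vector $a$, whose entries are placed in the $j$-th factor of $A_k^{m_k}$. On the last block it is trivial. Let $\Alt(r_k)<H_{k+1}$ permute the last block, so that it commutes with $\Delta_k(H_k)$. Then
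\[
\theta_k(f)(t)=\Delta_k(f(t))\,\psi_k(t^{-1}\cdot f)
\]
defines an injective $\Lambda$-equivariant homomorphism $R_k\to R_{k+1}$.

Finally, let $R=\bigcup_kR_k$ and $\Gamma=R\rtimes\Lambda=\bigcup_k\Gamma_k$. The group $R$ is locally virtually abelian, hence amenable.

\subsection{The ideals}

\begin{lem}\label{lem:faithful}
A tempered representation $\pi$ of $\Gamma$ which is non-trivial on $R$ is faithful on $C^*_r(\Gamma)$.
\end{lem}

\begin{proof}
We first show that $\pi$ is faithful on $C^*(R)$. For all large $k$, the representation $\pi$ is non-trivial on $R_{k+1}$. This group is generated by conjugates of the simple group $\Alt(n_{k+1})$, so $\pi$ is injective on $\Alt(n_{k+1})$. In particular $\pi(\zeta)\ne1$ for the element $\zeta\in E_k$.

On the $(-1)$-eigenspace of $\pi(\zeta)$, the commuting involutions $\pi(x_g)$ have a joint eigenvector. Applying $\pi(y_g)$ changes the eigenvalue of $\pi(x_g)$ and no other. Hence there is a unit vector $\eta$ with
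\[
\pi(x_1)\eta=-\eta,\qquad\pi(x_g)\eta=\eta\quad(g\ne1).
\]
Let $f\in D_k$ and $g=\psi_k(f)\neq1$. The definition of $\theta_k$ gives $fx_1f^{-1}=x_g$. So $\pi(f)\eta$ lies in the $(-1)$-eigenspace of $\pi(x_g)$, and it is orthogonal to $\eta$. As the sets $D_k$ increase to $R\setminus\{1\}$, the faithful trace of $C^*(R)$ is a weak$^*$ limit of vector states of $\pi$. Thus $\pi$ is faithful on $C^*(R)$.

Next fix $k$ and a finite set $S\subset\Lambda\setminus\{1\}$. With $\zeta\in E_k$, put $\zeta_s=s\zeta s^{-1}$ and
\[
e=\frac{1-\zeta}2\prod_{s\in S}\frac{1+\zeta_s}2\in C^*(R).
\]
This is a non-zero projection which commutes with $R_k$. For $s\in S$ we have $ese=0$, because $ses^{-1}\le(1-\zeta_s)/2$. By the first part, the state $\tau(e\,\cdot\,)/\tau(e)$ of $C^*(R)$ extends to a state $\omega$ of $C^*_r(\Gamma)$ which vanishes on $\ker\pi$. Since $\omega(e)=1$,
\[
\omega(fs)=\omega(efse)=\omega(fese)=0\qquad(f\in R_k,\ s\in S).
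\]
Also $\omega(f)=0$ for $1\ne f\in R_k$, since $\Delta_k$ is injective and so $f$ does not lie in the group generated by $\zeta$ and the $\zeta_s$. Letting $k$ and $S$ grow, we see that $\tau$ vanishes on $\ker\pi$. Hence $\ker\pi=0$.
\end{proof}

\subsection{The projections}

\begin{lem}\label{lem:chern}
We have $p\not\precsim q$ over $C^*_r(\Gamma)$.
\end{lem}

\begin{proof}
A character $\chi$ of $A_k$ gives a monomial representation of $H_k$ on $\C^{n_k}$, in which a vector $a$ acts as $\operatorname{diag}(\chi(a_i))$. Let $\Pi_k^\chi$ be the representation of $\Gamma_k$ on $\ell^2(\Lambda)\otimes\C^{n_k}$ in which $\Lambda$ acts by translation and $f\in R_k$ acts on $\delta_t\otimes\C^{n_k}$ through $f(t)$. It is induced from $R_k$, hence tempered. The map $\chi\mapsto\Pi_k^\chi(x)$ is norm continuous for $x\in\Gamma_k$, and therefore for all $x\in C^*_r(\Gamma_k)$. By construction,
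\[
\Pi_{k+1}^{(\chi_1,\dots,\chi_{m_k})}\big|_{\Gamma_k}=\Pi_k^{\chi_1}\oplus\dots\oplus\Pi_k^{\chi_{m_k}}\oplus\kappa_k .
\]
Put $N_k=m_1\cdots m_{k-1}$, so that $A_k=B^{N_k}$. By induction,
\begin{equation}\label{eq:split}
\Pi_k^{(\chi_1,\dots,\chi_{N_k})}\big|_{B}=\bigoplus_{i=1}^{N_k}\Pi_1^{\chi_i}\big|_B\oplus\rho_k,
\end{equation}
where $\rho_k$ does not depend on the characters. The numbers $d_k=\rank\rho_k(u)$ satisfy $d_1=0$ and $d_{k+1}=m_kd_k+b_k$. So \eqref{eq:m} gives
\[
\frac{d_k}{N_k}=\sum_{i<k}\frac{b_i}{N_{i+1}}<1 .
\]

Suppose that $p\precsim q$ over $C^*_r(\Gamma)$. Then this holds over some $C^*_r(\Gamma_k)$. Write $N=N_k$ and $d=d_k$. Let each $\chi_i$ range over the characters of $B$ with $\chi_i(z)=-1$. The parameter space is then $(\T^6)^N$, and the images of $p$ and $q$ define vector bundles $V_p$ and $V_q$ over it. By norm continuity, $V_p$ is isomorphic to a subbundle of $V_q$.

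By \eqref{eq:B}, the representation $\Pi_1^{\chi_i}$ of $uC^*(B)=C(\T^6)$ is the sum of evaluation at $\chi_i$, evaluation at a fixed point, and a zero representation. Let $L_{ij}$ be the pullback of $L_j$ from the $i$-th factor. Then \eqref{eq:split} shows that $V_p$ is trivial of rank $2(2N+d)$, and that
\[
V_q\cong\bigoplus_{i=1}^N\bigoplus_{j=1}^3L_{ij}\ \oplus\ \C^{3(N+d)} .
\]
A complement of $V_p$ in $V_q$ has rank $2N+d<3N$. But its $3N$-th Chern class is $\prod_{i,j}c_1(L_{ij})$, which generates the top cohomology of $(\T^2)^{3N}$. This is impossible, since Chern classes vanish above the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
As $R$ is amenable, the quotient map extends to a $*$-homomorphism $\Phi:C^*_r(\Gamma)\to C^*_r(\Lambda)\subset C^*_r(\Gamma)$. For every $x$, the element $x-\Phi(x)$ lies in the ideal generated by $\{1-f\mid f\in R\}$. So this ideal equals $I=\ker\Phi$. By Lemma~\ref{lem:faithful}, every non-zero ideal contains all the elements $1-f$, and hence contains $I$. Ideals of $I$ are ideals of $C^*_r(\Gamma)$, so $I$ is simple. The entries of $p$ and $q$ lie in $I$, and $(p,q)$ is perforated by \eqref{eq:65} and Lemma~\ref{lem:chern}.

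An elementary algebra has no perforated pair, so $I$ is not elementary. The last assertion follows because $C^*_r(F_2)$ is simple, unital and infinite dimensional.
\end{proof}

\section{Compact operators and wreath products}\label{sec:compact}

From now on, $R=\bigcup_kH_k$ is the group obtained in Section~\ref{sec:ideal} for $\Lambda=\{1\}$. We need only the following properties.
\begin{enumerate}[(R1)]
\item\label{R:rf} $R$ is amenable, each $H_k$ is residually finite, and $B<H_1$.
\item\label{R:faithful} Every non-trivial representation of $R$ is faithful on $C^*(R)$.
\item\label{R:many} $R$ has uncountably many inequivalent irreducible representations.
\item\label{R:perf} $p\not\precsim q$ over $C^*(R)$.
\end{enumerate}
Here \ref{R:many} follows from \ref{F:glimm}, applied to $I(R)$.

\begin{prop}\label{prop:lamps}
Let a countable group $G$ act with amenable vertex stabilizers on a median graph $Y$ of bounded degree, and let $W=(\bigoplus_YR)\rtimes G$. Let $\pi$ be a tempered representation of $W$ on a separable Hilbert space $\cH$. If $x\in C^*_r(W)$ and $\pi(x)$ is compact, then $\pi(x)\pi(r)=\pi(x)$ for every $r\in\bigoplus_YR$.
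\end{prop}

\begin{proof}
Write $R^{(y)}$ for the summand at $y\in Y$. It suffices to treat $r\in R^{(y)}$. The stabilizer of $y$ in $W$ is the amenable group
\[
N=R^{(y)}\times N',\qquad N'=\Bigl(\bigoplus_{Y\setminus\{y\}}R\Bigr)\rtimes G_y .
\]
Put $b=(1-r)^*x^*x(1-r)$. Then $\pi(b)$ is compact, and $\E_N(b)\in I(R)\otimes C^*(N')$. By Lemma~\ref{lem:mult}, it is enough to prove that $\pi(\E_N(b))=0$. Assume otherwise.

Some primitive ideal of $C^*(N)$ contains $C^*(N)\cap\ker\pi$ and does not contain $\E_N(b)$. By \ref{F:prim}, it has the form $\ker(\sigma\otimes\rho)$ with $\sigma$ and $\rho$ irreducible. The representation $\sigma$ does not vanish on $I(R)$. By \ref{R:faithful}, we may replace it with any other non-trivial irreducible representation without changing the ideal. A representation on a separable space contains only countably many inequivalent irreducible subrepresentations. So by \ref{R:many} we can arrange that
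\begin{equation}\label{eq:disjoint}
\sigma\not\subset\pi|_{R^{(y)}}\qquad\text{and}\qquad\sigma\not\subset\rho|_{R^{(y')}}\quad\text{for all }y'\ne y.
\end{equation}
Choose a product unit vector for $\sigma\otimes\rho$ whose state $\omega$ satisfies $\omega(\E_N(b))>0$. Since $\omega$ vanishes on $C^*(N)\cap\ker\pi$, there is a state $\phi$ on $\mathbb B(\cH)$ with $\phi\circ\pi=\omega$ on $C^*(N)$.

First, $\phi$ vanishes on the compact operators. If it did not, its normal part would be non-zero, and $\phi$ would dominate a non-zero vector functional. The restriction of $\omega$ to $C^*(R^{(y)})$ is a pure state with GNS representation $\sigma$. The vector functional would restrict to a multiple of this state, contrary to the first part of \eqref{eq:disjoint}.

Second, $\phi(\pi(w))=0$ for $w\in W\setminus N$. To see this, let $(\vartheta,\xi)$ be the GNS representation and cyclic vector of $\phi\circ\pi$, and put $y'=wy\neq y$. Conjugation by $w$ carries $R^{(y)}$ to $R^{(y')}$ by an inner automorphism of $R$. Hence $\vartheta(w)\xi$ lies in the $\sigma$-isotypic subspace of $\vartheta|_{R^{(y')}}$. The representation of $R^{(y')}$ generated by $\xi$ is equivalent to a subrepresentation of $\rho|_{R^{(y')}}$. By the second part of \eqref{eq:disjoint}, $\xi$ is orthogonal to that isotypic subspace.

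Thus $\phi\circ\pi=\omega\circ\E_N$, and we reach the contradiction $0=\phi(\pi(b))=\omega(\E_N(b))>0$.
\end{proof}

\section{Admissible groups}\label{sec:admissible}

\subsection{Keeping the perforation}
Let $C=\langle h\rangle$ be a group of order two, with sign character $\sgn$. Suppose that a group $M$ acts on a set $X$, and let $c$ be a cocycle on $M\times X$, so that $c(ff',x)=c(f,f'x)c(f',x)$. We say that $f$ \emph{strictly fixes} $x$ if $fx=x$ and $c(f,x)=1$. A subgroup strictly fixes $x$ if all its elements do.

\begin{definition}
A countable group $M$ containing $B\times C$ is \emph{admissible} if there are an action of $M$ on a median graph $X$ of bounded degree, a vertex $o$, an index $j$, and a cocycle $c=(\alpha,\beta):M\times X\to H_j\times C$, such that the following hold.
\begin{enumerate}[({A}1)]
\item\label{A:amen} The vertex stabilizers are amenable.
\item\label{A:fin} For each $f\in M$, we have $\alpha(f,x)=1$ for all but finitely many $x$.
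\item\label{A:faith} Only the identity strictly fixes every vertex.
\item\label{A:root} $B\times C$ fixes $o$, and $c(f,o)=f$ for $f\in B\times C$.
\item\label{A:rest} Every vertex other than $o$ is strictly fixed by $B$ or by $C$.
\end{enumerate}
\end{definition}

For example, $B\times C$ acting on a point is admissible. Consider the $*$-homomorphism
\[
I(B)\to C^*(B\times C),\qquad a\mapsto\tilde a=\tfrac12\,a(1-h).
\]
Applying it entrywise, we obtain projections $\tilde p$ and $\tilde q$.

\begin{lem}\label{lem:keep}
If $M$ is admissible, then $\tilde p\not\precsim\tilde q$ over $C^*_r(M)$.
\end{lem}

\begin{proof}
Let $C^*(R)$ act on $\ell^2(R)$, and represent $M$ on $\ell^2(X)\otimes\ell^2(R)$ by
\[
\Pi(f)(\delta_x\otimes\xi)=\sgn(\beta(f,x))\,\delta_{fx}\otimes\alpha(f,x)\xi .
\]
This is a direct sum of representations induced from vertex stabilizers, so it is tempered. Let $V$ be the isometry $\xi\mapsto\delta_o\otimes\xi$. Then $V^*\Pi(C^*_r(M))V\subset C^*(R)$, as one checks on group elements.

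Let $a\in I(B)$ and $x\ne o$. By \ref{A:rest}, one of the commuting operators $\Pi(a)$ and $\Pi(1-h)$ annihilates $\delta_x\otimes\ell^2(R)$. Together with \ref{A:root}, this gives $\Pi(\tilde a)=VaV^*$. Suppose now that $v^*v=\tilde p$ and $vv^*\le\tilde q$. Then $\Pi(v)=VwV^*$, where $w=V^*\Pi(v)V$ is a matrix over $C^*(R)$. It follows that $w^*w=p$ and $ww^*\le q$, contrary to \ref{R:perf}.
\end{proof}

\subsection{Removing rank one projections}
Call a self-adjoint element $a\in C^*_r(M)$ \emph{excluded in $M$} if $\|\pi(a)-e\|>1/4$ for every tempered representation $\pi$ of $M$ and every rank one projection $e$ on its space. By restriction of representations, $a$ is then excluded in every group containing $M$.

\begin{prop}\label{prop:exclude}
Let $M$ be admissible and let $a\in C^*_r(M)$ be self-adjoint. There is a non-amenable admissible group $M'>M$ in which $a$ is excluded.
\end{prop}

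\begin{proof}
Let $\overline M$ be the quotient of $M$ by the kernel of the action $f(x,\varepsilon)=(fx,\beta(f,x)\varepsilon)$ on $X\times C$. The action on $X$ and the cocycle $\beta$ descend to $\overline M$. Regard $F_2$ also as its Cayley tree. Then $G=\overline M\times F_2$ acts with amenable stabilizers on the median graph $Y=X\times F_2$, which has bounded degree. For $l\ge j$, put
\[
W_l=\Bigl(\bigoplus_YH_l\Bigr)\rtimes G,\qquad W=\bigcup_lW_l=\Bigl(\bigoplus_YR\Bigr)\rtimes G .
\]
For $f\in M$ define $\ell_f:Y\to H_j$ by $\ell_f(fx,1)=\alpha(f,x)$ and by $\ell_f(x,s)=1$ for $s\ne1$. This function has finite support by \ref{A:fin}. The cocycle identity shows that $f\mapsto\ell_f\cdot(\bar f,1)$ is a homomorphism $M\to W_j$. It is injective by \ref{A:faith}, and we use it to regard $M$ as a subgroup of $W_j$.

Each $W_l$ contains $F_2$, and we claim that it is admissible. Take its action on $Y$, the base vertex $(o,1)$, and the cocycle
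\[
c'\bigl(\ell\cdot(\bar f,t),(x,s)\bigr)=\bigl(\ell(fx,ts),\ \beta(f,x)\bigr).
\]
Conditions \ref{A:amen}--\ref{A:root} follow directly from the definitions. If $x\neq o$, then $(x,s)$ is strictly fixed by whichever of $B$ and $C$ strictly fixes $x$. If $s\ne1$, then $(o,s)$ is strictly fixed by $B$. This gives \ref{A:rest}.

Suppose that $a$ is not excluded in any $W_l$. Choose tempered representations $\pi_l$ of $W_l$ and rank one projections $e_l$ with $\|\pi_l(a)-e_l\|\le1/4$. Their ultraproduct along a free ultrafilter is a representation $\pi$ of $W$. It is tempered because the inclusions $C^*_r(W_l)\subset C^*_r(W)$ are isometric. The ultraproduct of the $e_l$ has rank one and lies within $1/4$ of $\pi(a)$. So the spectrum of $\pi(a)$ is contained in $[-\frac14,\frac14]\cup[\frac34,\frac54]$, and the spectral projection $e$ of the second interval has rank one. By functional calculus, $e\in\pi(C^*_r(M))$.

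Let $\xi$ span the range of $e$, and replace $\pi$ by the cyclic subrepresentation generated by $\xi$. By Proposition~\ref{prop:lamps}, the normal subgroup $\bigoplus_YR$ fixes $\xi$, and so it acts trivially. Consequently $\pi(M)$ commutes with $\pi(F_2)$. Then $e$ commutes with $\pi(F_2)$, and $\C\xi$ is a one-dimensional tempered representation of $F_2$. This is impossible, so some $W_l$ can serve as $M'$.
\end{proof}

\subsection{Removing the amenable radical}

\begin{prop}\label{prop:radical}
Let $M$ be a non-amenable admissible group and let $1\ne\gamma\in M$. There is an admissible group $M^*>M$ in which the normal closure of $\gamma$ is non-amenable.
\end{prop}

\begin{proof}
We first arrange that $\gamma$ moves a vertex. If it does not, then $c(\gamma,x)\ne1$ for some $x$, by \ref{A:faith}. Given a finite quotient $\overline H$ of $H_j$, let $H_j\times C$ act on $\Omega=\overline H\sqcup C$, with each factor translating its own part and fixing the other. By \ref{R:rf} we can choose $\overline H$ so that $c(\gamma,x)$ acts non-trivially. Attach leaves $(x',\omega)$, $\omega\in\Omega$, to each vertex $x'$. Put $f(x',\omega)=(fx',c(f,x')\omega)$, and let the cocycle be trivial on the leaves. A leaf at $x'\neq o$ is fixed by whichever of $B$ and $C$ strictly fixes $x'$. A leaf $(o,\omega)$ is fixed by $C$ if $\omega\in\overline H$, and by $B$ otherwise. So \ref{A:amen}--\ref{A:rest} still hold, and $\gamma$ moves a leaf.

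Choose $x_0\in X$ with $\gamma x_0\ne x_0$. The orbit $O=Mx_0$ is infinite, since $M_{x_0}$ is amenable and $M$ is not. Let
\[
T=\{x_1\cdots x_n\mid n\ge0,\ x_i\in O,\ x_i\ne x_0\text{ for }i\ge2\}.
\]
This set of words is a tree rooted at the empty word $\emptyset$, with $w$ adjacent to $wx$. Form a graph $X^*=T\times X$ by taking a copy of $X$ over each word and adding a \emph{bridge} from $(w,x)$ to $(wx,x_0)$ whenever $wx\in T$. Each vertex meets at most one bridge, so $X^*$ is a median graph of bounded degree.

An element $g$ of $(\bigoplus_TM)\rtimes\Sym(T)$ consists of a permutation of $T$ and \emph{local actions} $g_w\in M$, almost all trivial. It acts on the set $X^*$ by $g(w,x)=(gw,g_wx)$. Embed $M$ in this group by
\[
f(x_1x_2\cdots x_n)=(fx_1)x_2\cdots x_n,\qquad f_\emptyset=f,\qquad f_w=1\quad(w\ne\emptyset).
\]
Let $\iota$ be the involution, with trivial local actions, which deletes the first letter of a word that begins with $x_0$ and prefixes $x_0$ to any other word. Put $M^*=\langle M,\iota\rangle$.

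The elements of $M$ preserve the bridges. The involution $\iota$ reverses the bridge between $(\emptyset,x_0)$ and $(x_0,x_0)$, and for every other bridge $\iota(wx)=\iota(w)x$. So $M^*$ acts by automorphisms on $T$ and on $X^*$. It is transitive on $T$, since a non-empty word can be shortened by applying an element of $M$ and then $\iota$.

Take $(\emptyset,o)$ as base vertex, and define the cocycle $c^*(g,(w,x))=c(g_w,x)$. Conditions \ref{A:fin}--\ref{A:root} are inherited from $M$, and so is \ref{A:rest} over the empty word. If $w\ne\emptyset$, its first letter is fixed by $B$ or by $C$, and that subgroup strictly fixes every vertex $(w,x)$. Condition \ref{A:amen} remains.

\begin{claim}
The group $K=\{g\in M^*\mid g\emptyset=\emptyset,\ g_\emptyset=1\}$ is amenable.
\end{claim}

\begin{proof}
An element $g\in K$ preserves word length and bridges. Hence, whenever $wx\in T$,
\[
g(wx)=(gw)(g_wx)\qquad\text{and}\qquad g_{wx}\in M_{x_0}.
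\]
Let $K_n$ be the normal subgroup of those $g\in K$ with $g_w=1$ for $|w|\le n$, so that $K_0=K$. By the first formula, $K_n$ fixes all words of length at most $n+1$. By the second, $g\mapsto(g_w)_{|w|=n+1}$ embeds $K_n/K_{n+1}$ in a direct sum of copies of $M_{x_0}$. So each $K/K_n$ is amenable.

Given a finitely generated subgroup of $K$, there is $n$ such that all its elements have trivial local actions at words longer than $n$. An element of $K$ all of whose local actions are trivial is the identity. Therefore the subgroup embeds in $K/K_n$, and it is amenable.
\end{proof}

The stabilizer of $(\emptyset,x)$ is an extension of $M_x$ with kernel $K$, and every vertex stabilizer is conjugate to one of these. Thus $M^*$ is admissible.

Let $N$ be the normal closure of $\gamma$ in $M^*$. On $T$, the element $\gamma$ fixes $\emptyset$ and moves its neighbour $x_0$, whereas $\iota\gamma\iota$ fixes $x_0$ and moves $\emptyset$. Their fixed subtrees are disjoint, so their product is a hyperbolic element of $N$. Suppose that $N$ is amenable. It then contains no non-abelian free subgroup, so it preserves an end or a pair of ends of $T$ \cite{PV}. An end with finite $N$-orbit is an end of the axis of the hyperbolic element. So the ends with finite $N$-orbit form an $M^*$-invariant set with one or two elements. But every $M$-orbit of ends is infinite, because $O$ is. This contradiction finishes the proof.
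\end{proof}

\subsection{The limit group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $M_0=B\times C$, and apply Propositions~\ref{prop:exclude} and~\ref{prop:radical} alternately. This produces admissible groups $M_0<M_1<M_2<\cdots$. Since they are countable, a diagonal enumeration lets us make the choices so that, for every $n$,
\begin{itemize}
\item each self-adjoint element of the group ring $\Q(i)[M_n]$ is excluded in some later group, and
\item each non-trivial element of $M_n$ has non-amenable normal closure in some later group.
\end{itemize}
Let $\Gamma=\bigcup_nM_n$. Every non-trivial normal subgroup of $\Gamma$ contains a non-amenable subgroup, so the amenable radical is trivial.

Suppose that a representation $\pi$ of $C^*_r(\Gamma)$ has a rank one projection $e$ in its image. Then $\|\pi(a)-e\|\le1/4$ for some self-adjoint $a\in\Q(i)[\Gamma]$. This is impossible, because $a$ is excluded in $\Gamma$. By Subsection~\ref{subsec:pair}, $C^*_r(\Gamma)$ is nowhere scattered.

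Finally, \eqref{eq:65} gives $\tilde p^{\oplus6}\precsim\tilde q^{\oplus5}$. If $\tilde p\precsim\tilde q$ held over $C^*_r(\Gamma)$, it would hold over some $C^*_r(M_n)$, contrary to Lemma~\ref{lem:keep}. So $(\tilde p,\tilde q)$ is a perforated pair.
\end{proof}

\begin{remark}
For each $M_n$, the permutation representation on the vertices of its graph is tempered and annihilates $\tilde u\neq0$. An ultraproduct of these representations is a non-faithful representation of $C^*_r(\Gamma)$. Thus $\Gamma$ is not $C^*$-simple.
\end{remark}

\section{Ideals and the amenable radical}\label{sec:chain}

We end by showing that the amenable radical in Theorem~\ref{thm:ideal} cannot be avoided.

\begin{prop}\label{prop:chain}
Suppose that $\Gamma$ has trivial amenable radical and is not $C^*$-simple. Then $C^*_r(\Gamma)$ has a decreasing sequence of non-zero ideals with zero intersection.
\end{prop}

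\begin{proof}
Let $Z$ be the Furstenberg boundary of $\Gamma$. The action on $Z$ is minimal and strongly proximal. By \cite{KK,BKKO}, its point stabilizers are amenable, its kernel is the amenable radical, and it is topologically free only if $\Gamma$ is $C^*$-simple. So the action is faithful, and some $g\neq1$ fixes a non-empty open set $U$ pointwise.

Let $\pi_n$ be the permutation representation on $\ell^2(Z^n)$, which is tempered, and let $J_n=\ker\pi_n$. Repeating the last coordinate embeds $\pi_n$ in $\pi_{n+1}$, so the ideals $J_n$ decrease. Given finitely many non-trivial elements of $\Gamma$, some tuple is moved by all of them. Hence $\tau$ is a limit of vector states of the $\pi_n$, and $\bigcap_nJ_n=0$.

Suppose that $J_n=0$. Then there is a state $\phi$ on $\mathbb B(\ell^2(Z^n))$ with $\phi\circ\pi_n=\tau$. Its restriction to $C(Z^n)$ is a probability measure. Let $\nu$ be the average of the $n$ marginals. Choose a continuous $f:Z\to[0,1]$ which vanishes outside $U$ and attains the value $1$. By minimality and strong proximality, some translate of $\nu$ gives $f$ an integral greater than $1-\frac1{2n}$. Conjugating $\phi$ by a group element does not change $\phi\circ\pi_n$, so we may assume that $\nu$ itself does.

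Let $e$ be the projection onto $\ell^2(U^n)$. As functions on $Z^n$, we have $1-e\le\sum_i(1-f(z_i))$, and so $\phi(e)>1/2$. The unitary $\pi_n(g)$ is the identity on the range of $e$. Therefore
\[
0=\tau(g)=\operatorname{Re}\phi(\pi_n(g))\ge\phi(e)-\phi(1-e)>0,
\]
a contradiction.
\end{proof}

\end{document}
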